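\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\mod}{\ \mathrm{mod}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Cube sums of form $3p$ and $3p^2$: an algebraic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shu and Yin showed that $3p$ and $3p^2$ are sums of two rational cubes for every prime $p\equiv 2,5\mod 9$. We give a short algebraic proof, based on products of coordinate functions over torsion points of the Fermat cubic. It uses no modular functions, no reciprocity law and no class field theory.
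\end{abstract}

\maketitle

\section{Introduction}
A \emph{cube sum} is a nonzero rational number that can be written as $a^3+b^3$ with $a,b\in\BQ^\times$. Accounts of the problem of recognizing such numbers can be found in \cite{Selmer,DV09,BT1}. Satg\'e \cite{Satge} adapted Heegner's method \cite{Heegner} to show that $2p$ (resp.\ $2p^2$) is a cube sum for a prime $p\equiv 2$ (resp.\ $5$) $\mathrm{mod}\ 9$. Sylvester's conjecture on the primes $p\equiv 4,7,8\mod 9$ was recently settled by Yin \cite{Yin} and Burungale--Tian \cite{BT1}. In this paper we give a new proof of the following theorem of Shu and Yin \cite[Theorem 1.1]{SY}, which improves on an earlier result of Shu, Song and Yin \cite{SSY}.

\begin{thm}\label{main}
For every prime $p\equiv 2,5\mod 9$, each of the numbers $3p$ and $3p^2$ is a cube sum.
\end{thm}

By a classical identity, Theorem \ref{main} is a consequence of the next statement.

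\begin{thm}\label{main2}
For every prime $p\equiv 2,5\mod 9$, each of the projective curves
\[X^3+pY^3=3Z^3,\qquad X^3+p^2Y^3=3Z^3\]
has a rational point.
\end{thm}

The proof in \cite{SY} starts from a genus one quotient of $X_0(3^5)$ and its modular automorphisms, as determined in \cite{HSY}. The Galois action on two Heegner points of conductor $9p$ is then computed from Shimura's reciprocity law, adelic matrix identities, and the Hilbert symbol calculations of \cite{SSY}. Theorem \ref{main} would also follow, by $3$-descent and the parity theorem, from the much deeper converse to the Gross--Zagier--Kolyvagin theorem announced by OpenAI (see \cite{BT2}).

Our proof needs only Galois theory and the basic facts on divisors and isogenies in \cite[Chapters II--III]{Silverman}. Let $M$ be the field generated over $\BQ(\sqrt{-3})$ by the $p$-torsion of the Fermat cubic. The quotient of this cubic by a subgroup of order $p$ has an equation $f^3+g^3+1=3\mu fg$, and the main observation is that $\mu-1$ is $3$ times a cube in $M$. Comparing two such quotients gives points on the curves of Theorem \ref{main2} over a field of degree prime to $3$. The numbers $3p$ and $3p^2$ are treated together, and $p=2$ is not an exception.

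The passage from a field of degree prime to $3$ to $\BQ$ is Heegner's device, in the cubic form used by Satg\'e \cite{Satge}. As in \cite{Satge,SY}, the congruence condition enters through the fact that $3$ divides $p+1$ exactly once. Other borrowed ideas are credited where they occur. The paper \cite{SY} also contains Gross--Zagier formulae and results on the $3$-part of the BSD conjecture, which we do not consider here.

\section{Galois actions on torsion points}
Throughout, $p\equiv 2,5\mod 9$ is a prime, $\omega$ is a primitive cube root of unity and $K=\BQ(\omega)$. We often use the identity
\begin{equation}\label{norm}
(a+b+c)(\omega a+\omega^2b+c)(\omega^2a+\omega b+c)=a^3+b^3+c^3-3abc.
\end{equation}

\subsection{The Fermat cubic}
Let $E$ be the elliptic curve $X^3+Y^3+Z^3=0$ with origin $O=(1:-1:0)$. Put $x=X/Z$ and $y=Y/Z$, so that $x^3+y^3+1=0$. The ring $\BZ[\omega]$ acts on $E$ over $K$ by $[\omega](x,y)=(\omega x,\omega y)$. The kernel of $\theta=[1-\omega]$ is the set of fixed points of $[\omega]$, namely the group $T$ of the three points with $Z=0$. Since $\theta^2=[-3\omega]$, we have $\theta^{-1}(T)=E[3]$.

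The automorphisms
\[s(X:Y:Z)=(\omega X:\omega^2Y:Z),\qquad r(X:Y:Z)=(Y:Z:X)\]
have order $3$ and no fixed point on $E$. They are therefore the translations by the $3$-torsion points $s(O)\in T$ and $r(O)\notin T$. As $r$ permutes the three coordinate lines cyclically, these lines cut out the three cosets of $T$ in $E[3]$. The line $X+Y=0$ meets $E$ only at $O$. Writing $(S)=\sum_{P\in S}(P)$ for a finite set $S$ of points, we get
\begin{equation}\label{div}
\dv(x+y)=3(O)-(T),\qquad \dv(xy)=(E[3])-3(T).
\end{equation}

\subsection{The $p$-division field}
Let $M=K(E[p])$. The next proof uses a product of division values of the kind that appears in Eisenstein's work on cubic reciprocity.

\begin{prop}\label{field}
There is an element $\sigma\in\Gal(M/K)$ of order $3$ which acts on $E[p]$ as $[\omega]$. Its fixed field $F$ has degree prime to $3$ over $\BQ$, and $M=F(\sqrt[3]{p})$. Moreover, $3$ is not a cube in $M$.
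\end{prop}

\begin{proof}
We first show that $\sqrt[3]{p}\in M$. Put $\varphi=x+y$. Then
\[\prod_{R\in E[p]}\varphi(P+R)=c\,\varphi([p]P)\]
for some $c\in\BQ^\times$, since both functions of $P$ are defined over $\BQ$ and have divisor $3(E[p])-(E[p]+T)$ by (\ref{div}). By (\ref{norm}), the product of the three translates of $\varphi$ by $T$ is $x^3+y^3=-1$. As $[p]$ permutes $T$, multiplying the three translates of the displayed identity gives $c^3=\pm1$, so $c=\pm1$. Now divide by $\varphi(P)$ and evaluate at $P=O$. Since $\varphi$ has a double zero at $O$ and $[p]$ acts on the tangent space as multiplication by $p$, we obtain
\[\prod_{R\in E[p]\setminus\{O\}}\varphi(R)=\pm p^2.\]
Each orbit $\{R,[\omega]R,[\omega^2]R\}$ has three elements and contributes $\varphi(R)^3$ to this product. Hence $p^2$, and with it $p$, is a cube in $M$.

Since $p\equiv2\mod 3$, the group $E[p]$ is a one-dimensional vector space over $\BZ[\omega]/(p)=\BF_{p^2}$, on which $\Gal(M/K)$ acts linearly and faithfully. So $\Gal(M/K)$ is a subgroup of the cyclic group $\BF_{p^2}^\times$. Its order is divisible by $[K(\sqrt[3]{p}):K]=3$, so it contains $\omega$; this is the element $\sigma$. The degree $[F:\BQ]$ divides $2(p^2-1)/3$, which is prime to $3$ because $p\equiv 2,5\mod 9$. In particular $\sqrt[3]{p}\notin F$, and $M=F(\sqrt[3]{p})$. Finally, $K(\sqrt[3]{p})$ is the only cubic subextension of the cyclic extension $M/K$, and it differs from $K(\sqrt[3]{3})$.
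\end{proof}

\section{Cubes arising from isogenies}
\subsection{Quotients of the Fermat cubic}
Let $C\subset E[p]$ be a subgroup of order $p$. For a function $\varphi\in M(E)$, define $N_C\varphi\in M(E)$ by
\[(N_C\varphi)(P)=\prod_{R\in C}\varphi(P+R).\]
The map $N_C$ is multiplicative, commutes with translations, and raises constants to the $p$-th power. We may view $N_C\varphi$ as a function on $E/C$. Put $f_C=N_Cx$ and $g_C=N_Cy$.

\begin{prop}\label{quotient}
There is an element $\mu_C\in M$ such that
\begin{equation}\label{hesse}
f_C^3+g_C^3+1=3\mu_Cf_Cg_C.
\end{equation}
It has the following properties.
\begin{itemize}
\item[1.] $\mu_C-1\in 3M^{\times3}$. In particular $\mu_C\neq0$.
\item[2.] $\sigma(\mu_C)=\omega^{-1}\mu_C$.
\item[3.] The three translates of $\ell_C=f_C+g_C+\mu_C$ by $T$ have sum $3\mu_C$ and product $\mu_C^3-1$. On $E$ we have $\dv(\ell_C)=3(C)-(C+T)$.
\end{itemize}
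\end{prop}

\begin{proof}
We drop the subscript $C$ and put $h=N(x+y+1)$. From the formulae for $s$ and $r$, and from $\omega^p=\omega^2$, we read off
\begin{equation}\label{transl}
f\circ s=\omega^2f,\quad g\circ s=\omega g,\qquad f\circ r=g/f,\quad g\circ r=1/f,\quad h\circ r=h/f.
\end{equation}
Let $\overline{T}$ be the image of $T$ in $E/C$. Since $C\cap T=\{O\}$, the functions $1,f,g,h$ on $E/C$ have at most simple poles at the three points of $\overline{T}$ and no other poles. By Riemann--Roch, the functions with this property form a space of dimension $3$. The functions $1,f,g$ are a basis, being eigenvectors of $s$ with distinct eigenvalues. Thus $h=\alpha f+\beta g+\gamma$, where $\alpha,\beta,\gamma\in M$ because all four functions are defined over $M$. Composing with $r$ and multiplying by $f$ gives $h=\gamma f+\alpha g+\beta$. Therefore
\[h=\alpha(f+g+1),\qquad \alpha\in M^\times.\]
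Multiply the three translates of this identity by $T$. By (\ref{norm}), the translates of $x+y+1$ have product $-3xy$, so we get
\[(-3)^pfg=\alpha^3(f^3+g^3+1-3fg).\]
This is (\ref{hesse}), with
\begin{equation}\label{mu}
\mu-1=3\left(\frac{(-3)^{(p-2)/3}}{\alpha}\right)^3.
\end{equation}
Since $3$ is not a cube in $M$, we have $\mu\neq0$. This proves the first assertion.

Let $\sigma$ act on the coefficients of functions. Then $f^\sigma(P)=\prod_{R\in C}x(P+[\omega]R)$, so $f^\sigma\circ[\omega]=\omega^pf=\omega^2f$. Likewise $g^\sigma\circ[\omega]=\omega^2g$. Applying $\sigma$ to (\ref{hesse}) and composing with $[\omega]$ gives $\omega^4\sigma(\mu)=\mu$, which is the second assertion.

The translates of $\ell$ are $\ell$, $\ell\circ s$ and $\ell\circ s^2$. Their sum and product are as stated, by (\ref{transl}), (\ref{norm}) and (\ref{hesse}). The constant $\mu^3-1$ is nonzero since $\ell\neq0$. The function $x+y+1$ has no pole in $C$ by (\ref{div}), so $\ell=h/\alpha+\mu-1$ is regular at the origin of $E/C$. A nonconstant function on $E/C$ has degree at least $2$. Hence the poles of $\ell$ are exactly the two nonzero points of $\overline{T}$, and they are simple. It follows that $\ell\circ s$ and $\ell\circ s^2$ have simple poles at the origin. As the product of the three translates is a nonzero constant, $\ell$ has a double zero there. So $\ell$ has divisor $3(O)-(\overline{T})$ on $E/C$, which pulls back to $3(C)-(C+T)$.
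\end{proof}

\begin{remark}
Products of coordinates over the kernel are the known analogue of V\'elu's formulae for Hessian curves \cite{BDFM}. The first assertion is close in spirit to a lemma of Coates, by which an isogeny of prime degree $p>3$ raises the discriminant to the $p$-th power modulo twelfth powers (see \cite{DD}).
\end{remark}

\subsection{Comparison of two quotients}
Fix $C$ and put $C'=\theta(C)$, which is again a subgroup of order $p$. Write
\[\mu=\mu_C,\qquad \nu=\mu_{C'},\qquad u=\nu/\mu.\]
By Proposition \ref{quotient}, we have $u\in F^\times$ and $\nu\notin F$.

\begin{prop}\label{fermat}
We have $u^3+1=\nu^3$.
\end{prop}

\begin{proof}
Write $f=f_C$ and $g=g_C$. Since $\theta^{-1}(C')=C+T$ and $\theta^{-1}(C'+T)=C+E[3]$, Proposition \ref{quotient} and (\ref{div}) give
\[\dv(\ell_{C'}\circ\theta)=3(C+T)-(C+E[3])=-\dv(fg).\]
Hence $\ell_{C'}\circ\theta=c/(fg)$ for a constant $c$. Compose this identity with $1$, $r$ and $r^2$. Since $\theta(r(O))$ generates $T$, on the left we get the three translates of $\ell_{C'}$ by $T$, composed with $\theta$. These have sum $3\nu$ and product $\nu^3-1$. On the right, by (\ref{transl}), we get
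\[\frac{c}{fg},\qquad \frac{cf^2}{g},\qquad \frac{cg^2}{f}.\]
These have sum $3\mu c$ by (\ref{hesse}), and product $c^3$. So $c=u$ and $\nu^3-1=u^3$.
\end{proof}

For $j\in\BZ/3\BZ$, put
\[u_j=\omega^ju,\qquad w_j=u_j(u_j+1)\in F.\]
Then $w_{j-1}w_{j+1}=u_j^2(u_j^2-u_j+1)$, and so
\begin{equation}\label{w}
w_j^2-w_{j-1}w_{j+1}=3u^3,\qquad w_0w_1w_2=u^3(u^3+1)=(u\nu)^3\neq0.
\end{equation}

\begin{coro}\label{cube}
Each $w_j$ is a cube in $M$.
\end{coro}

\begin{proof}
If $a^3+b^3+c^3=0$, then $(a+b+c)^3=3(a+b)(b+c)(c+a)$. By Proposition \ref{fermat} this applies to $(u_j,1,-\nu)$, and gives
\[(u_j+1-\nu)^3=3(u_j+1)(\nu-1)(\nu-u_j)=3w_j(\nu-1)(\omega^{-j}\mu-1).\]
By Proposition \ref{quotient}, both $\nu-1$ and $\omega^{-j}\mu-1=\sigma^j(\mu-1)$ lie in $3M^{\times3}$. So the right-hand side is $w_j$ times a nonzero cube.
\end{proof}

\section{Rational points on the diagonal cubics}
The following standard lemma is the device of Heegner and Satg\'e mentioned in the introduction.

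\begin{lem}\label{descent}
If a smooth plane cubic over $\BQ$ has a point over a number field of degree prime to $3$, then it has a rational point.
\end{lem}

\begin{proof}
The conjugates of the point form a rational divisor of degree prime to $3$, and a rational line cuts out a rational divisor of degree $3$. Some integral combination of the two has degree $1$. By Riemann--Roch it is linearly equivalent to an effective rational divisor of degree $1$, that is, to a rational point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Corollary \ref{cube}, the element $w_j\in F^\times$ has a cube root in $M=F(\sqrt[3]{p})$. Since $\sigma$ multiplies this root by a power of $\omega$, the root lies in $(\sqrt[3]{p})^{e_j}F^\times$ for some integer $e_j$. Thus
\[w_j\in p^{e_j}F^{\times3}.\]
Put $e=e_0+e_1+e_2$. Since $u\nu\notin F$ and $\omega\in F$, the product $w_0w_1w_2=(u\nu)^3$ is not a cube in $F$. Hence $e\not\equiv0\mod3$.

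By the first identity in (\ref{w}), each of the three curves
\[D_j:\quad p^{2e_j}X^3+p^{e-e_j}Y^3=3Z^3\]
has a point over $F$. By Proposition \ref{field} and Lemma \ref{descent}, each has a rational point.

Suppose that $e_j\equiv-e\mod3$. Then the coefficients of $D_j$ have $p$-adic valuations congruent to $e,2e,0$ modulo $3$. At a rational point, the nonzero terms of the equation would have pairwise distinct valuations, which is impossible. So every $e_j$ is congruent to $0$ or $e$. The $e_j$ are not all congruent, since their sum is prime to $3$. Therefore both values occur, and after rescaling the variables the corresponding curves are
\[X^3+p^eY^3=3Z^3\qquad\text{and}\qquad p^{2e}X^3+Y^3=3Z^3.\]
Up to cubes, $p^e$ and $p^{2e}$ are $p$ and $p^2$ in some order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=p$ or $p^2$. By Theorem \ref{main2} there is a nonzero rational solution of $X^3+nY^3=3Z^3$. We have $XYZ\neq0$, because none of $n$, $3$ and $3/n$ is a cube. We now apply the classical covering map (see \cite{Selmer}). Put $A=X^3$, $B=nY^3$ and
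\[U=A^3-B^3+6A^2B+3AB^2,\qquad V=B^3-A^3+6AB^2+3A^2B.\]
Then $U+V=9AB(A+B)=27n(XYZ)^3$ and $U^2-UV+V^2=3(A^2+AB+B^2)^3$. Hence
\[U^3+V^3=3nW^3,\qquad W=3XYZ(A^2+AB+B^2)\neq0.\]
Since $3n$ is not a cube, $U$ and $V$ are nonzero, and $3n=(U/W)^3+(V/W)^3$ is a cube sum.
\end{proof}

\begin{remark}
Take $p=2$, and let $C$ be generated by the real point with $x=y=-1/\sqrt[3]{2}$. Then $F=K$, $\alpha=1+\sqrt[3]{2}$ and $\mu=\sqrt[3]{2}$. Formula (\ref{mu}) reads $\sqrt[3]{2}-1=3/(1+\sqrt[3]{2})^3$, which is a form of Ramanujan's denesting of $\sqrt[3]{\sqrt[3]{2}-1}$. Here $u=\omega$ and $(w_0,w_1,w_2)=(-1,-1,2)$. The first identity in (\ref{w}) becomes $1+2=3$ or $4-1=3$, and these are points on the two curves of Theorem \ref{main2}.
\end{remark}

\begin{thebibliography}{BDFM21}

\bibitem[BDFM21]{BDFM}
F.~L.~Perez Broon, T.~Dang, E.~Fouotsa and D.~Moody,
\emph{Isogenies on twisted Hessian curves},
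J. Math. Cryptol. \textbf{15} (2021), 345--358.

\bibitem[BT26a]{BT1}
A.~Burungale and Y.~Tian,
\emph{A proof of Sylvester's conjecture},
arXiv:2609.14893.

\bibitem[BT26b]{BT2}
A.~Burungale and Y.~Tian,
\emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI},
arXiv:2612.09147.

\bibitem[DD12]{DD}
T.~Dokchitser and V.~Dokchitser,
\emph{Local invariants of isogenous elliptic curves},
arXiv:1208.5519.

\bibitem[DV09]{DV09}
S.~Dasgupta and J.~Voight,
\emph{Heegner points and Sylvester's conjecture},
Arithmetic geometry, Clay Math. Proc. \textbf{8}, Amer. Math. Soc., 2009, 91--102.

\bibitem[Hee52]{Heegner}
K.~Heegner,
\emph{Diophantische Analysis und Modulfunktionen},
Math. Z. \textbf{56} (1952), 227--253.

\bibitem[HSY19]{HSY}
Y.~Hu, J.~Shu and H.~Yin,
\emph{An explicit Gross--Zagier formula related to the Sylvester conjecture},
Trans. Amer. Math. Soc. \textbf{372} (2019), 6905--6925.

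\bibitem[Sat87]{Satge}
P.~Satg\'e,
\emph{Un analogue du calcul de Heegner},
Invent. Math. \textbf{87} (1987), 425--439.

\bibitem[Sel51]{Selmer}
E.~S.~Selmer,
\emph{The Diophantine equation $ax^3+by^3+cz^3=0$},
Acta Math. \textbf{85} (1951), 203--362.

\bibitem[Sil09]{Silverman}
J.~H.~Silverman,
\emph{The arithmetic of elliptic curves},
2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

\bibitem[SSY18]{SSY}
J.~Shu, X.~Song and H.~Yin,
\emph{Cube sums of form $3p$ and $3p^2$},
arXiv:1804.02924.

\bibitem[SY19]{SY}
J.~Shu and H.~Yin,
\emph{Cube sums of form $3p$ and $3p^2$ II},
arXiv:1909.13800.

\bibitem[Yin]{Yin}
H.~Yin,
\emph{A proof of the $4,7$ cases of Sylvester's conjecture on cube sums},
preprint.

\end{thebibliography}
\end{document}
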